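\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\cD}{{\mathscr D}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cJ}{{\mathscr J}}
\newcommand{\cK}{{\mathscr K}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cM}{{\mathscr M}}
\newcommand{\cN}{{\mathscr N}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cT}{{\mathscr T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
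\DeclareMathOperator{\Mat}{Mat}

\title{Generic uniqueness for tensors with three slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a general complex tensor of format $3\times m\times n$,
$3\le m\le n$, and of rank $r<3mn/(m+n+1)$ is a sum of $r$ decomposable
tensors in only one way, unless $r\ge 2m-1$ or $(m,n,r)$ is $(4,4,5)$ or
$(6,6,8)$. This settles, for all formats with three slices, the conjecture
that the Bocci--Chiantini--Ottaviani list of exceptions to generic
identifiability is complete.

The result follows from a description of the general hyperplane tangent to
the Segre variety at $r$ general points. We view such a hyperplane as a
matrix of linear forms on the plane, and control it through the
determinants of its square blocks. For large formats we also obtain the
dimension of the dual of the secant variety.
\end{abstract}

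\maketitle

\section{Introduction}\label{intro}
Let $A$, $B$, $C$ be complex vector spaces of dimensions $3\le m\le n$.
We study the decompositions
\begin{equation}\label{eq:dec}
T=\sum_{i=1}^r p_i\otimes u_i\otimes v_i
\end{equation}
of a tensor $T\in A\otimes B\otimes C$. Let $\sigma_r$ be the closure of
the set of tensors of this form. The format $3\times m\times n$ is
{\em $r$-identifiable\/} if the summands in~\eqref{eq:dec} are determined
by~$T$, up to their order, for $T$ general in $\sigma_r$. Each summand
depends on $m+n+1$ parameters, so this requires $r(m+n+1)\le 3mn$. The rank
$r$ is {\em subgeneric\/} if the inequality is strict.

Uniqueness is what allows one to recover the summands from the tensor, as
is done in chemometrics or for latent class models (\cite{Kr}, \cite{AMR}).
Bocci, Chiantini, and Ottaviani listed the known formats, of any order, for
which it fails in some subgeneric rank (\cite{BCO}). Their list is
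conjectured to be complete. Chiantini, Ottaviani, and Vannieuwenhoven
verified this by computer for spaces of tensors of dimension at most
$15000$ (\cite{COV}), and they proved the analogous statement for symmetric
tensors (\cite{COV2}).

For three slices, the available general results stop short of the
conjecture. Kruskal's criterion (\cite{Kr}) requires $r\le m+1$, and the
bounds in \cite{St}, \cite{CO}, \cite{BCO}, \cite{DDL} do not cover the
subgeneric range. Massarenti and Mella (\cite{MM}, improving on~\cite{CaM})
deduce $r$-identifiability from the knowledge that $\sigma_{r+1}$ has
dimension $(r+1)(m+n+1)$. This cannot apply to the largest subgeneric rank
unless $m+n+1$ divides $3mn$. Also, as far as we know, the required
dimension is in the literature only for special families of formats, such as
$m=n$ (\cite{St}, \cite{AOP}). We prove the conjecture for all $m$, $n$,
and~$r$.

\begin{theorem*}
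Let $3\le m\le n$ and $r<3mn/(m+n+1)$. Then the format $3\times m\times n$
is $r$-identifiable, with precisely the following exceptions:
\[
r\ge 2m-1\quad,\qquad (m,n,r)=(4,4,5)\quad,\qquad (m,n,r)=(6,6,8)\quad.
\]
\end{theorem*}

The first exception occurs only if $n\ge 2m$, and is the `unbalanced' case
of~\cite{BCO}. The other two are established in \cite{AOP} and \cite{CMO}.
What we prove is that there are no more. For $mn\le 5000$ we rely
on~\cite{COV}. The conjecture for formats whose sides all exceed $3$ is not
addressed here.

A hyperplane in $A\otimes B\otimes C$ is an $m\times n$ matrix $M$ of linear
forms on $\Pbb^2=\Pbb(A)$. By the theory of Chiantini and Ciliberto
(\cite{CC}, \cite{CC2}), identifiability is governed by the locus along
which such a hyperplane touches the Segre variety, once it is required to
touch it at $r$ general points. In~\S\ref{sec:model} we explain in a model
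case why this locus should be small. The precise statement is
Theorem~\ref{thm:contact}, and the theorem stated above is deduced from it
in~\S\ref{sec:contact}. After some preliminaries in~\S\ref{sec:plane}, we
compare $M$ with its square blocks in~\S\ref{sec:blocks}; this gives the
inequalities from which Theorem~\ref{thm:contact} is proven
in~\S\ref{sec:proof}. In~\S\ref{sec:last} we compute the dimension of the
dual variety of~$\sigma_r$, and we locate the two sporadic exceptions in
the argument.

The pattern of the proof goes back to Terracini's treatment of plane curves
with general double points (see~\cite{BO}). Counting parameters by factoring
a general homomorphism through its image is a device familiar from
Schofield's work on quivers (\cite{Sch}). The main outside ingredients are
the theorem of Charbonnel and Moreau on the nilpotent bicone (\cite{ChM})
and the theorem of Ciliberto and Miranda on points of equal multiplicity
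(\cite{CM}).


\section{A model count}\label{sec:model}

This section is meant as orientation, and is not used in the proof. Here
and in the rest of the paper,
\[
P(d)=\frac{d(d+3)}2
\]
denotes the dimension of the space of plane curves of degree $d$.

Take $m=n$, and let $M$ be tangent to the Segre variety at $r$ general
points $(p_i,u_i,v_i)$. Pretend that $\det M\ne 0$ and that each $M(p_i)$ has
rank $m-1$. Tangency then says that $u_i$, $v_i$ span the kernels of
$M(p_i)$, and that the curve $\det M=0$ is singular at $p_i$. If we fix the
$p_i$ and let $u_i$, $v_i$ vary, these matrices sweep out a set of
codimension at most $3r$. If the tangencies are not isolated, then the curve
contains twice a curve of some degree $\delta$ through all the $p_i$, and
$r\le P(\delta)$. Such curves have codimension at least
\[
r+P(2\delta)-P(\delta)\quad,
\]
which exceeds $3r$ as soon as $\delta>3$. This is a contradiction, provided
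that the codimension does not drop in passing from curves to matrices.

Lemma~\ref{lem:det} will supply this last point. Most of the work lies in
removing the assumptions: the matrix is rectangular, and nothing is known
{\em a priori\/} about its rank, either at the points $p_i$ or at a general
point.


\section{Contact loci}\label{sec:contact}

Let $X=\Pbb(A)\times\Pbb(B)\times\Pbb(C)$, and let $M$ be a trilinear form on
$A\times B\times C$. We write $M(p)$ for the bilinear form
$M(p,\cdot,\cdot)$. We denote by $\Sing M$ the set of points of $X$ at which
$M$ vanishes to order at least two. Thus $(p,u,v)\in\Sing M$ if and only if
\begin{equation}\label{eq:sing}
M(p,u,\cdot)=0\quad,\quad M(p,\cdot,v)=0\quad,\quad M(\cdot,u,v)=0\quad.
\end{equation}
These are $m+n+1$ linear conditions on $M$.

Let $r$ be subgeneric. For $\xi=(\xi_1,\dots,\xi_r)\in X^r$, with
$\xi_i=(p_i,u_i,v_i)$, let $\Lambda(\xi)$ be the space of forms singular at
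all $\xi_i$. Then
\begin{equation}\label{eq:h}
\dim\Lambda(\xi)\ge 3mn-r(m+n+1)>0\quad.
\end{equation}
Let $\Omega\subseteq X^r$ be the open set on which this dimension is minimal,
and let
\[
\cI=\{(\xi,M)\,:\,\xi\in\Omega,\ M\in\Lambda(\xi)\}\quad.
\]
This is a vector bundle over $\Omega$, hence it is irreducible. Its fiber
over a form $M$ is the open subset $\Omega\cap(\Sing M)^r$ of $(\Sing M)^r$.
Therefore, if $(\xi,M)$ is general in $\cI$, then each $\xi_i$ lies on only
one irreducible component of $\Sing M$, and is a general point of it.

\begin{defin}
This component $\Gamma_i$ is the {\em contact locus\/} of $M$ at $\xi_i$.
\qede\end{defin}

We will repeatedly use two symmetries of $\cI$. The symmetric group acts on
it, so a constructible condition satisfied by $(\xi_i,M)$ for one index $i$
and general $(\xi,M)$ is satisfied for all $i$. The group
$\mathrm{GL}(B)\times \mathrm{GL}(C)$ also acts on it, fixing the $p_i$, so
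fixed bases of $B$ and $C$ may be assumed to be general with respect to~$M$.

\begin{theorem}\label{thm:contact}
Assume that
\begin{equation}\label{eq:hyp}
\text{$r$ is subgeneric}\quad,\quad n<r\le 2m-2\quad,\quad mn>5000\quad,
\end{equation}
and let $(\xi,M)$ be general in $\cI$. Then
\begin{enumerate}
\item $M(p)$ has rank $m$ for general $p$, and $M(p_i)$ has rank $m-1$;
\item $\Gamma_i$ is contained in $\{p_i\}\times\{u_i\}\times\Pbb(C)$.
\end{enumerate}
\end{theorem}

This will be proven in~\S\ref{sec:proof}. To apply it we need the trisecant
lemma (\cite[Proposition~2.6]{CC}), for the variety $\Pbb(A)\times\Pbb(B)$
of codimension $2m-2$ in $\Pbb(A\otimes B)$: {\em if $r\le 2m-2$, then $r$
general tensors $p_i\otimes u_i$ are independent, and the only decomposable
tensors in their span are their multiples.} The following argument is a
variant of those in \cite{CC2} and \cite[\S2]{COV}.

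\begin{prop}\label{pro:ident}
Let $r\le 2m-2$ be subgeneric. If Theorem~\ref{thm:contact}~(2) holds for
$(m,n,r)$, then the format is $r$-identifiable.
\end{prop}

\begin{proof}
Let $\cJ$ be the irreducible variety of pairs $(t,M)$, where
$t=(t_1,\dots,t_r)$ consists of decomposable tensors representing points
$\xi_i$ with $(\xi,M)\in\cI$. By Terracini's lemma, for general $t$ the space
$\Lambda(\xi)$ is the conormal space of $\sigma_r$ at the smooth point
$\sum t_i$. So $(t,M)\mapsto(\sum t_i,M)$ maps $\cJ$ dominantly to the
conormal variety of $\sigma_r$. By biduality (\cite[Chapter~1]{GKZ}), the
fiber of the conormal variety over a general $M$ in its image is a linear
space $\Pi_M\subseteq A\otimes B\otimes C$. By generic smoothness, for
general $(t,M)$ the sum of the cones over the $\Gamma_i$ is dense in $\Pi_M$.
Hence $\Pi_M$ is the span of the $\Gamma_i$, and
\begin{equation}\label{eq:LM}
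\langle p_1\otimes u_1,\dots,p_r\otimes u_r\rangle
\end{equation}
is the smallest subspace $L$ such that $\Pi_M\subseteq L\otimes C$. In
particular it depends only on~$M$.

Let $\cJ^\circ\subseteq\cJ$ be a dense open set on which all of this holds,
together with the conclusion of the trisecant lemma. Let $O$ be its
projection to the space of $r$-tuples~$t$. If $t,t'\in O$ have the same sum,
then they have the same space $\Lambda$, so there is an $M$ such that
$(t,M)$ and $(t',M)$ both lie in $\cJ^\circ$. The spaces~\eqref{eq:LM} for
$t$ and $t'$ then agree, and the trisecant lemma shows that $t'$ is a
permutation of $t$. It follows that $\dim\sigma_r=\dim O$. So the complement
of $O$ does not dominate $\sigma_r$, and a general tensor in $\sigma_r$ has
one decomposition.
\end{proof}

\begin{proof}[Proof of the main theorem]
The listed exceptions are known, so let $r\le 2m-2$. If $r\le n$, the vectors
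$v_i$ in a general sum~\eqref{eq:dec} are independent. Then~\eqref{eq:LM} is
the image of $T:C^*\to A\otimes B$, and uniqueness follows from the trisecant
lemma. If $3mn\le 15000$, the statement is the case of format $(n,m,3)$ of
\cite[Theorem~1.1]{COV}. In all other cases~\eqref{eq:hyp} holds, and we
apply Theorem~\ref{thm:contact} and Proposition~\ref{pro:ident}.
\end{proof}


\section{Matrices and curves in the plane}\label{sec:plane}

In this section all matrices have entries in $A^*$, and all sheaves are on
$\Pbb^2=\Pbb(A)$.

\begin{lemma}\label{lem:det}
Let $\cD$ be a constructible set of plane curves of degree $q$. The
$q\times q$ matrices whose determinant is nonzero and defines a curve in
$\cD$ form a set of codimension at least $P(q)-\dim\cD$.
\end{lemma}

\begin{proof}
It suffices to show that the matrices defining a given curve form a set of
dimension at most $3q^2-P(q)$. Choose coordinates so that $(1:0:0)$ is not on
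the curve. The matrices are then of the form $N_0(z_0I+z_1Y_1+z_2Y_2)$, with
$N_0\in\mathrm{GL}_q$. The curve prescribes the $P(q)$ coefficients of
$\det(z_0I+z_1Y_1+z_2Y_2)$ other than that of $z_0^q$.

These coefficients are homogeneous polynomials in $(Y_1,Y_2)$. Their common
zero set is the nilpotent bicone, that is, the set of pairs all of whose
linear combinations are nilpotent. By \cite[Theorem~1]{ChM}, it has dimension
\[
\tfrac32\,q(q-1)=2q^2-P(q)\quad.
\]
By homogeneity, no other level set has larger dimension.
\end{proof}

We set $\psi(1)=1$, $\psi(2)=3$, and $\psi(\mu)=2\mu$ for $\mu\ge 3$.

\begin{lemma}\label{lem:fat}
Let $r\ge 9$. The system of curves of degree $q$ with multiplicity at least
$\mu$ at $r$ general points is empty or has codimension at least
$r\psi(\mu)$.
\end{lemma}

\begin{proof}
For $r\ge 9$ and $\mu\le 12$ the system is empty or has codimension
$r\mu(\mu+1)/2$, by~\cite{CM}. Let $\mu>12$ and $s=\lfloor\sqrt r\rfloor$, so
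that $r\le 2s^2$. Specialize $s^2$ of the points to the base points of a
general pencil of curves of degree $s$. B\'ezout's theorem shows that the
system is empty in degree less than $s\mu$. So if it is not empty, the number
of conditions is at least the dimension of the space of forms of degree
$s\mu-1$. This is at least $s^2\mu^2/2\ge 2\mu r$.
\end{proof}

The next lemma will show that conditions imposed at isolated points are
independent. It plays the role of Severi's theorem on the nodes of a plane
curve.

\begin{lemma}\label{lem:surj}
Let $N$ be a $q\times q'$ matrix of generic rank $q$, with $q'=q$ or
$q'=q+1$. Let $\cT$ be the cokernel of
\begin{equation}\label{eq:T}
\Mat_{q\times q}(\cO)\oplus\Mat_{q'\times q'}(\cO)\to
\Mat_{q\times q'}(\cO(1))\quad,\quad (Y,Y')\mapsto YN+NY'\quad.
\end{equation}
Then every global section of $\cT$ is the image of a matrix of linear forms.
\end{lemma}

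\begin{proof}
We have to show that $H^1$ of the image of~\eqref{eq:T} vanishes. This group
embeds in $H^2(\cK)$, where $\cK$ is the kernel of~\eqref{eq:T}. The rank of
$\cK$ is $qq'+(q'-q)^2$. The map
\[
\Mat_{q'\times q}(\cO(-1))\to\cK\quad,\quad Z\mapsto(NZ,-ZN)
\]
is injective, and if $q'=q+1$ the section $(I,-I)$ of $\cK$ is generically
not in its image. So there is a map $\cO(-1)^{qq'}\oplus\cO\to\cK$ whose
cokernel is supported in dimension at most one. Hence $H^2(\cK)=0$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $\cE$ be a vector bundle of rank $q\ge 1$ and degree $d$, generated by
global sections outside a finite set. If $H^0(\cE^\vee)=0$, then $d\ge 1$ and
$q\le d^2+1$.
\end{lemma}

\begin{proof}
If $d=0$, then $q$ general sections trivialize $\cE$; so $d\ge 1$. Since $q-1$
general sections are independent outside a finite set, they give an exact
sequence
\[
0\to\cO^{q-1}\to\cE\to\mathcal I_Z(d)\to 0
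\]
with $Z$ finite. Two curves of degree $d$ without common components contain
$Z$, so $Z$ has length at most $d^2$. As $H^0(\cE^\vee)=0$, the space
$\Cbb^{q-1}$ injects in
$\mathrm{Ext}^1(\mathcal I_Z(d),\cO)=H^1(\mathcal I_Z(d-3))^*$, whose
dimension is at most the length of $Z$.
\end{proof}


\section{Square blocks}\label{sec:blocks}

From now on we assume~\eqref{eq:hyp}. Note that then
\begin{equation}\label{eq:size}
r\ge 72\quad,\quad m\ge 37\quad,\quad r<\tfrac34(m+n)\quad.
\end{equation}
Let $(\xi,M)$ be general in $\cI$. Let $q$ be the rank of $M(p)$ for general
$p$, let $q-e$ be the rank of $M(p_i)$, and put
\[
j=m-q\quad,\quad k=n-q\quad.
\]
The kernels $U_i\subseteq B$ and $V_i\subseteq C$ of $M(p_i)$ have dimensions
$j+e$ and $k+e$. By~\eqref{eq:sing}, the fiber of $\Sing M$ over $p_i$ is cut
out in $\Pbb(U_i)\times\Pbb(V_i)$ by two bilinear forms. Let
$\theta\in\{0,1,2\}$ be its codimension at $(u_i,v_i)$, and put
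\[
\eps=2e+1-\theta\quad.
\]

Fix general points $p_1,\dots,p_r$. The pairs $(\xi,M)\in\cI$ lying over them
form an irreducible variety, of dimension at least $3mn-3r$ by~\eqref{eq:h}.
Let $\cM$ be the set of forms $M$ occurring in a sufficiently small dense open
subset of this variety. The fibers over $\cM$ have dimension
$r(j+k+2e-2-\theta)$, hence
\begin{equation}\label{eq:upper}
\codim\cM\le r(j+k+\eps)\quad.
\end{equation}
Our aim in this section is a bound in the opposite direction. After shrinking
$\cM$, the constructions below can be performed in families, and the integers
attached to them do not depend on $M$.

Let $\cE$, resp., $\cF$ be the double dual of the image of
$M:B\otimes\cO\to C^*\otimes\cO(1)$, resp., of
$M:C\otimes\cO\to B^*\otimes\cO(1)$. These are vector bundles of rank $q$. They
come with linear maps
\[
\beta:B\to H^0(\cE)\quad,\quad\gamma:C\to H^0(\cF)
\]
whose images generate them outside a finite set. Outside this set $M$ descends
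to a pairing $\varphi:\cE\otimes\cF\to\cO(1)$, which extends to the whole
plane, and
\[
M(\cdot,u,v)=\varphi(\beta u,\gamma v)\quad.
\]
Let $d$, $d'$ be the degrees of $\cE$, $\cF$. Then $g=\det\varphi$ is a nonzero
form of degree $c=q-d-d'$.

Let $E_i\subseteq\cE(p_i)$ and $F_i\subseteq\cF(p_i)$ be the subspaces of the
fibers spanned by $\beta(B)$ and $\gamma(C)$. We set
\begin{align*}
E&=\{s\in H^0(\cE)\,:\,s(p_i)\in E_i\text{ for all $i$}\}\quad,
& a&=\dim E\quad,\\
F&=\{t\in H^0(\cF)\,:\,t(p_i)\in F_i\text{ for all $i$}\}\quad,
& b&=\dim F\quad.
\end{align*}

\begin{lemma}\label{lem:ab}
We have $a\le q+d$ and $b\le q+d'$. In particular, $a+b\le 3q-c$.
\end{lemma}

\begin{proof}
Let $s\in E$ vanish on a general line $\ell=0$. Then
$\varphi(s/\ell,\gamma(\cdot))$ is a constant element of $C^*$. Evaluating at
$p_i$ shows that it is of the form $M(p_i,u,\cdot)$, so it vanishes on $v_i$.
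The $v_i$ span $C$ because $r>n$; hence $s=0$. Thus $E$ injects in the space of
sections of $\cE$ on the line. There $\cE$ is globally generated, so this space
has dimension $q+d$. The argument for $F$ is the same.
\end{proof}

\begin{defin}
A {\em frame\/} is a pair $(s,t)\in E^q\times F^q$ such that
\begin{itemize}
\item the forms $f=\det s$, $g$, $f'=\det t$ are nonzero and pairwise coprime;
\item the values of $s$ at $p_i$ span $E_i$, and those of $t$ span $F_i$, for
all $i$.
\end{itemize}
The {\em block\/} of the frame is the $q\times q$ matrix $N=\varphi(s,t)$.
\qede\end{defin}

A block has determinant $fgf'$, and it has rank $q-e$ at each $p_i$. Being a
frame is an open condition. It is satisfied by $q$ general elements of
$\beta(B)$ and of $\gamma(C)$, since these spaces generate the bundles outside
a finite set. So the upper left $q\times q$ {\em corner\/} of $M$ is a block.

Let $\cN$ be the set of these corners, and let $\cN^+\supseteq\cN$ be the set
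of all blocks, as $M$ ranges over $\cM$. We denote by
\[
\kappa\ge\kappa^+
\]
the codimensions of $\cN$, $\cN^+$ in the $3q^2$-dimensional space of
$q\times q$ matrices.

\begin{lemma}\label{lem:fibers}
Let $\cL$ be a constructible set of matrices of a fixed size. Assume that each
is of the form $\varphi(s,t)$, where $s$, $t$ are lists of elements of the
spaces $E$, $F$ of some $M\in\cM$, and the first $q$ elements of the lists form
a frame. Consider the map on $\cL$ deleting the last $j'$ rows and the last
$k'$ columns, and assume that at least $q$ of each remain. Then the fibers of
this map have dimension at most $j'a+k'b$.
\end{lemma}

\begin{proof}
Fix the $q\times q$ corner $N$. Up to scalars there are finitely many
factorizations $\det N=fgf'$; fix one. Pairing with $s_1,\dots,s_q$ embeds
$\cF$ in $\cO(1)^q$. At the generic point of a curve not dividing $f'$, this
subsheaf is generated by the columns of $N$. At the generic point of a curve
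dividing $f'$ it equals $\cO(1)^q$, since $fg$ is invertible there. As $\cF$
is reflexive, it is thereby determined, and so are its sections
$t_1,\dots,t_q$. The same applies to $\cE$ and $s_1,\dots,s_q$.

These data and $N$ determine $\varphi$, $E_i$, $F_i$, hence $E$ and $F$. Each
further element of $s$ or $t$ is determined by the first $q$ entries of its
row or column. So the only remaining freedom is the choice of $j'$ elements of
$E$ and $k'$ elements of $F$.
\end{proof}

The next lemma uses that the vectors $u_i$ and $v_i$ are general.

\begin{lemma}\label{lem:general}
We have
\[
q(3q-b-r)\ge\kappa^+-re-ja\quad,\quad q(3q-a-r)\ge\kappa^+-re-kb\quad.
\]
\end{lemma}

\begin{proof}
Let $\cL$ be the set of $m\times q$ matrices $\varphi(s,t)$, where $M\in\cM$,
$s$ is the image under $\beta$ of the basis of $B$, and $t\in F^q$ forms a frame
with $s_1,\dots,s_q$. By Lemma~\ref{lem:fibers},
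\[
\dim\cL\le 3q^2-\kappa^++ja\quad.
\]
For given $M$, the map $t\mapsto\varphi(s,t)$ is injective, and the resulting
matrices have left kernel $U_i$ at $p_i$. So $\cL$ maps onto the set of tuples
$(U_1,\dots,U_r)$ arising from $\cM$, with fibers of dimension at least $qb$.
The points $u_i\in\Pbb(U_i)$ are general in $\Pbb(B)$, so this set of tuples has
dimension at least $r(m-1)-r(j+e-1)=r(q-e)$. Hence
\[
\dim\cL\ge qb+r(q-e)\quad,
\]
and the first inequality follows. The second one is symmetric.
\end{proof}

\begin{prop}\label{pro:ineq}
With notation as above,
\begin{equation}\label{eq:main}
(\kappa-r\eps)+\frac{j+k}q\,(\kappa^+-re)+\frac{jk}q\,(3q-a-b)\le 0\quad.
\end{equation}
Further, assume $j\ge 1$ and $\kappa^+\ge re$. Let $\kappa'$ be the codimension
of the set of $q\times(q+1)$ corners, or of the set of $(q+1)\times q$ corners,
of the matrices in $\cM$. Then
\begin{equation}\label{eq:second}
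\kappa'<r(\eps+1)\quad.
\end{equation}
\end{prop}

\begin{proof}
Lemma~\ref{lem:fibers} gives
\begin{equation}\label{eq:dimM}
\dim\cM\le 3q^2-\kappa+ja+kb\quad.
\end{equation}
Since $3mn=3q^2+3q(j+k)+3jk$, comparing with~\eqref{eq:upper} we get
\[
0\ge\kappa-r\eps+3jk+j(3q-a-r)+k(3q-b-r)\quad.
\]
Substituting the bounds of Lemma~\ref{lem:general} yields~\eqref{eq:main}.

For $q\times(q+1)$ corners, Lemma~\ref{lem:fibers} gives
$\dim\cM\le 3q(q+1)-\kappa'+ja+(k-1)b$. In the same way,
\begin{align*}
0&\ge\kappa'-r(\eps+1)+3jk+j(3q-a-r)+(k-1)(3q-b-r)\\
&\ge\kappa'-r(\eps+1)+\frac{jk}q\,(3q-a-b)+\frac{ja}q\quad.
\end{align*}
As $a+b\le 3q$ and $ja>0$, this implies~\eqref{eq:second}. The other corner is
treated by exchanging rows and columns; note that $k\ge j\ge 1$.
\end{proof}


\section{The general tangent hyperplane}\label{sec:proof}

We now prove Theorem~\ref{thm:contact}. In this section $N$ is the
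$q\times q$ corner of $M$, with determinant $fgf'$, and $\mu$ is the
multiplicity of $\det N$ at $p_i$.

Let $x,y$ be local coordinates at $p_i$. We write $\sim$ for equivalence of
matrices under holomorphic row and column operations near $p_i$. Such
operations are changes of coordinates on $X$ over a neighborhood of $p_i$, so
they preserve $\Sing M$ and its projection to the plane. Eliminating the
invertible corner of size $q-e$ gives
\[
M\sim I_{q-e}\oplus S\quad,\quad N\sim I_{q-e}\oplus S_0\quad,
\]
where the Schur complement $S$ vanishes at $p_i$, and $S_0$ is its $e\times e$
corner. The two bilinear forms defining $\theta$ are the partial derivatives of
$S$ at $p_i$. We will use the following facts.
\begin{itemize}
\item We have $\mu\ge e$, with equality if and only if some linear combination
of the partial derivatives of $S_0$ at $p_i$ is invertible.
\item If $\theta=0$, then $\mu\ge 2e$. Hence $\eps\le 2\mu$ whenever $e\ge 1$.
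\item If $f$ and $f'$ do not vanish at $p_i$, then $M\sim N\oplus 0$.
\end{itemize}
Also, Lemmas~\ref{lem:det} and~\ref{lem:fat} give
\begin{equation}\label{eq:kappa}
\kappa\ge r\psi(\mu)\quad,\quad\kappa^+\ge r\psi(e)\ge re\qquad
\text{if $e\ge 1$.}
\end{equation}

\begin{lemma}\label{lem:vertical}
We have $e\ge 1$, and $\Gamma_i$ projects to the point $p_i$ in $\Pbb(A)$.
\end{lemma}

\begin{proof}
Otherwise either $e=0$, or $e\ge 1$ and $p_i$ is a general point of a curve
$D_i$, the image of $\Gamma_i$. In both cases $\beta(B)$ and $\gamma(C)$ generate
$\cE$ and $\cF$ at $p_i$, so $f$ and $f'$ do not vanish there. Thus $\mu=0$ in
the first case, and $\mu$ is the multiplicity of $D_i$ in the curve $g=0$ in the
second.

\smallskip
{\em Suppose $\mu\ge 2$.} Let $\delta$ be the degree of the union of the curves
$D_i$. It contains $r$ general points, so $r\le P(\delta)$, and $\delta\ge 11$
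by~\eqref{eq:size}. The determinant of every block vanishes to order $\mu$ along
such a curve. By Lemma~\ref{lem:det},
\begin{align}
\kappa^+&\ge P(q)-(P(\delta)-r)-P(q-\mu\delta)\notag\\
&=r+P(\mu\delta)-P(\delta)+\mu\delta(q-\mu\delta)\quad.\label{eq:multiple}
\end{align}
On the other hand, \eqref{eq:main} gives
\begin{equation}\label{eq:mainmu}
(\kappa^+-2\mu r)+\frac{j+k}q\,(\kappa^+-\mu r)\le 0\quad,
\end{equation}
and in particular $\kappa^+\le 2\mu r$. If $\mu\ge 3$, then
$P(\mu\delta)>2\mu P(\delta)$, and~\eqref{eq:multiple} gives $\kappa^+>2\mu r$.
So $\mu=2$, and
\[
4r\ge\kappa^+\ge r+\tfrac32\,\delta(\delta+1)+2\delta(q-2\delta)
\ge 4r-3\delta+2\delta(q-2\delta)\quad.
\]
It follows that $2r\ge\delta(\delta+1)\ge 12\delta$ and that $q\le 2\delta+1$.
Then $m+n>\frac43r\ge 8\delta\ge 3q$, so $j+k\ge q$. The left-hand side
of~\eqref{eq:mainmu} is therefore at least $2r-6\delta>0$, a contradiction.

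\smallskip
{\em Suppose $\mu\le 1$.} Then $e=\mu$ and $\eps\le e+1$. Put
\[
\rho=P(q)-P(d)-P(c)-P(d')=dd'+c(d+d')\quad.
\]
The determinant of a block is a product of forms of degrees $d$, $c$, $d'$, and
if $e=1$ the second one vanishes at all $p_i$. So $\kappa^+\ge\rho+re$ by
Lemma~\ref{lem:det}, and~\eqref{eq:main} gives
\begin{equation}\label{eq:rho}
\rho\,(m+n-q)\le rq\quad.
\end{equation}

Assume that $\beta(u_i)$ vanishes at $p_i$ for all $i$. A section of $\cE^\vee$
then defines a linear form on $B$ vanishing at all $u_i$, so it is zero. Hence
Lemma~\ref{lem:rank} applies to $\cE$. Likewise, it applies to $\cF$ if
$\gamma(v_i)$ vanishes at $p_i$ for all~$i$.

If $e=1$, then $M\sim I_{q-1}\oplus(g)\oplus 0$, with $dg\ne 0$ at $p_i$. In the
corresponding coordinates, the first $q-1$ entries of $u_i$ and of $v_i$ vanish,
and so does the product of their $q$-th entries. So Lemma~\ref{lem:rank} applies
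to one of the two bundles. Also $r\le P(c)$, so that $q\ge c\ge 11$, and hence
one of $d$, $d'$ is at least $3$. If $e=0$, then Lemma~\ref{lem:rank} applies to
both bundles, and $d,d'\ge 3$ provided that $q\ge 6$.

In either of these situations two of the numbers $d,c,d'$ are at least $3$.
Therefore $\rho\ge 3(q-3)\ge\frac32q$, and~\eqref{eq:rho} gives $r\ge\frac32n$.
This contradicts~\eqref{eq:size}.

We are left with $e=0$ and $2\le q\le 5$. If $q\ge 3$, then $d,d'\ge 2$, so
$q\ge 4$ and $\rho\ge 2(q-2)\ge q$. Now~\eqref{eq:rho} gives $r\ge m+n-5$, again
contradicting~\eqref{eq:size}.

Finally, let $q=2$. Then $d=d'=1$ and $\kappa^+\ge 1$. Two sections cannot
generate a bundle of rank $2$ and degree $1$ outside a finite set, so $a=b=3$ by
Lemma~\ref{lem:ab}. Lemma~\ref{lem:general} gives $2r\le 3m-1$, while
\eqref{eq:upper} and~\eqref{eq:dimM} give
\begin{equation}\label{eq:two}
3mn-3(m+n)+1\le r(m+n-3)\quad.
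\end{equation}
Together these imply $(3m-5)(n-m)\le m+1$, hence $n=m$. Since $r$ is subgeneric,
we then have $2r\le 3m-2$, and~\eqref{eq:two} gives $m\le 4$. This contradiction
completes the proof.
\end{proof}

\begin{lemma}\label{lem:e}
We have $e=1$.
\end{lemma}

\begin{proof}
Assume $e\ge 2$. By~\eqref{eq:main} and~\eqref{eq:kappa}, we have
$\kappa\le r\eps$. If $\mu>e$, then $\kappa\ge 2\mu r>r\eps$. So $\mu=e$, and we
will show that $\kappa>r\eps$ in this case as well.

Let $\theta'\in\{1,2\}$ be the dimension of the span of the partial derivatives
of $S_0$ at $p_i$. Some combination of the partial derivatives of $S$ has rank
at least $2$, so it defines an irreducible hypersurface in
$\Pbb(U_i)\times\Pbb(V_i)$. It follows that $\theta\ge\theta'$.

We may assume that $\partial_yS_0$ is invertible at $p_i$. The cokernel of $S_0$
is then a free module of rank $e$ over $\Cbb\{x\}$, and therefore
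\[
S_0\sim yI-\Phi(x)\quad,\quad\Phi(0)=0\quad.
\]
We claim that $\Phi$ is not a scalar matrix. If it were, $\det N$ would vanish
near $p_i$ only along a smooth curve, on which $N$ has corank $e\ge 2$. But $N$
has corank $1$ at the generic points of the curves $f=0$ and $f'=0$, because
the sections in the frame are general. So $f$ and $f'$ would not vanish at
$p_i$, and after a change of coordinates $M\sim I_{q-e}\oplus yI_e\oplus 0$. This
matrix does not depend on $x$, contrary to Lemma~\ref{lem:vertical}.

By the claim, $p_i$ is an isolated point of the locus where $N$ has rank at most
$q-e$. Now let the points $p_i$ vary. They are determined by $N$ up to finitely
many choices, so the corners $N$ sweep out a set of codimension $\kappa-2r$.

Let $\cT$ be the sheaf of Lemma~\ref{lem:surj}. Its fiber at $p_i$ is the space
of bilinear forms on the two kernels of $N(p_i)$. Let $G_i$ be the quotient of
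this fiber by the span of the partial derivatives of $N$, so that
$\dim G_i=e^2-\theta'$. A first order deformation of $N$ which keeps rank $q-e$
at a moving point $p_i$ has image zero in $G_i$. Hence $\kappa-2r$ is at least
the rank of
\begin{equation}\label{eq:G}
\Mat_{q\times q}(A^*)\to G_1\oplus\cdots\oplus G_r\quad.
\end{equation}

The analytic stalk of $\cT$ at $p_i$ is the cokernel of $Z\mapsto[\Phi,Z]$ on
$\Mat_{e\times e}(\Cbb\{x\})$. Its rank over $\Cbb\{x\}$ is the dimension of the
centralizer of a nonscalar matrix, which is at most $(e-1)^2+1$. So its torsion
submodule, which has finite length, spans a subspace of dimension at least
$2e-2$ in the fiber. This subspace consists of matrices of trace zero, while the
span of the partial derivatives contains $I$. Its image in $G_i$ therefore has
dimension at least $2e-1-\theta'$.

By Lemma~\ref{lem:surj}, the image of~\eqref{eq:G} contains the direct sum of
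these subspaces of the~$G_i$. It also projects onto $G_1$, whose dimension is
greater than $2e-1-\theta'$. Thus
\[
\kappa>2r+r(2e-1-\theta')\ge r\eps\quad,
\]
as needed.
\end{proof}

\begin{lemma}\label{lem:tangent}
Assume $\mu=\theta=1$. Then either $k\ge 1$ and the $q\times(q+1)$ corners of the
matrices in $\cM$ have codimension at least $3r$, or $j\ge 1$ and the same holds
for the $(q+1)\times q$ corners.
\end{lemma}

\begin{proof}
Exactly one of $f$, $g$, $f'$ vanishes at $p_i$. If it is $g$, then
$M\sim I_{q-1}\oplus(y)\oplus 0$ in suitable coordinates, contrary to
Lemma~\ref{lem:vertical}. The other two cases are symmetric, and we assume that
$f'(p_i)=0$. Then $k\ge 1$, since $\gamma(C)$ generates $\cF$ outside a finite
set.

As $f(p_i)\ne 0$, the last $j$ rows of $M$ are locally combinations of the
first $q$. So in suitable coordinates $M$ is the form
\[
\sum_{\alpha<q}u^\alpha v^\alpha+u^q\,(h_0v^q+\cdots+h_kv^n)\quad,
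\]
where $h_0,\dots,h_k$ vanish at $p_i$. The locus
\[
u^1=\cdots=u^q=0\quad,\quad v^1=\cdots=v^{q-1}=0\quad,\quad
h_0v^q+\cdots+h_kv^n=0
\]
is contained in $\Sing M$. It is empty if $j=0$. Otherwise it is a hypersurface
in the product of a neighborhood of $p_i$ with $\Pbb^{j-1}\times\Pbb^k$, so none
of its components lies over a point. By Lemma~\ref{lem:vertical} it does not
contain $\xi_i$; that is, $u^q\ne 0$ at~$\xi_i$. It follows that $\theta$ is the
dimension of the span of the differentials $dh_l$ at $p_i$.

The Schur complement in the $q\times(q+1)$ corner $N'$ is $(h_0,h_1)$. So the
corners $N'$ satisfy the $3r$ equations
\begin{equation}\label{eq:three}
h_0(p_i)=0\quad,\quad h_1(p_i)=0\quad,\quad (dh_0\wedge dh_1)(p_i)=0\quad,
\end{equation}
and it suffices to show that their differentials are independent at $N'$.

Since $q+1$ general elements of $\gamma(C)$ generate $\cF$ outside a finite set,
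the ideal $J=(h_0,h_1)$ has finite colength in $\cO_{p_i}$. The sheaf $\cT$ of
$N'$ has stalk $(\cO_{p_i}/J)^2$ at $p_i$, and a variation of $N'$ maps to the
class of the induced variation $(\dot h_0,\dot h_1)$. By Lemma~\ref{lem:surj},
these classes may be prescribed arbitrarily and simultaneously at the $r$
points. The differentials of~\eqref{eq:three} at $p_i$ are
\[
\dot h_0(p_i)\quad,\quad\dot h_1(p_i)\quad,\quad
(d\dot h_0\wedge dh_1+dh_0\wedge d\dot h_1)(p_i)\quad.
\]
They depend only on the classes modulo $J$, because $dh_0\wedge dh_1=0$ at $p_i$.
They are independent, because $\mu=1$ means that $dh_0\ne 0$ at $p_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
By Lemmas~\ref{lem:vertical} and~\ref{lem:e}, we only need to prove that $j=0$.
Indeed, then $q=m$, and $U_i$ is the line spanned by $u_i$. Assume $j\ge 1$.

We first show that $\kappa<r\eps$. The last two terms in~\eqref{eq:main} are
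nonnegative, so this holds unless $\kappa^+=r$ and $a+b=3q$. In that case $c=0$,
and Lemma~\ref{lem:general} reads $ma\ge qr$, $nb\ge qr$. Since $r>n$, we get
$a,b>q$, and hence $d,d'\ge 1$. The determinant of a block is then a product of
forms of degrees $d$, $d'$, and each $p_i$ imposes a condition on one of the
factors. By Lemma~\ref{lem:det}, $\kappa^+\ge r+dd'>r$, a contradiction.

So $r\psi(\mu)\le\kappa<r(3-\theta)$. This forces $\mu=1$ and $\theta\le 1$. As
$\theta=0$ would give $\mu\ge 2$, we have $\theta=1$ and $\eps=2$.
Lemma~\ref{lem:tangent} now contradicts~\eqref{eq:second}, and the proof is
complete.
\end{proof}


\section{Dual varieties, examples, and questions}\label{sec:last}

\subsection{The dual of the secant variety}
The same count determines the contact loci exactly.

\begin{prop}\label{pro:dual}
Assume~\eqref{eq:hyp}. Then $\Gamma_i$ is a linear space of dimension
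$\max(0,n-m-2)$, and the dual variety of $\sigma_r$ has codimension
$r\cdot\max(1,n-m-1)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:contact}, we have $q=m$, $e=1$, $k=n-m$. The columns of $M$
belong to the space $H$ of bilinear forms on $A\times B$ vanishing at all
$(p_i,u_i)$. Their differentials at $(p_i,u_i)$ span a space of dimension
$m-1+\theta$, and $\Gamma_i$ is the projective space of linear relations among
these differentials, of dimension $k-\theta$. We have to show that
$\theta=\min(k,2)$.

Assume $\theta<\min(k,2)$. The $m\times(m+\theta)$ corners of the matrices in
$\cM$ have codimension at least $3r$. For $\theta=0$ this follows
from~\eqref{eq:kappa}. For $\theta=1$ it follows from Lemma~\ref{lem:tangent};
here $\mu=1$, because $S$ is a single row and the basis of $C$ is general. The
corner determines $H$, which has codimension $r$ in $A^*\otimes B^*$. So
\[
\codim\cM\ge 3r+(k-\theta)r=r(k+\eps)\quad.
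\]
By~\eqref{eq:upper} equality holds, and hence the last $k-\theta$ columns are
general in $H$ for a given corner.

Since $r\le 2m-2$, the points $(p_i,u_i)$ lie on a general linear section of
$\Pbb(A)\times\Pbb(B)$ of dimension zero. So the differentials of the forms in
$H$ span the cotangent space at $(p_i,u_i)$, of dimension $m+1$. The columns of
the corner already contribute a subspace of dimension $m-1+\theta\le m$, and a
further general column enlarges it. This is a contradiction.

Finally, the codimension of the dual variety is the dimension of the space
$\Pi_M$ in the proof of Proposition~\ref{pro:ident}. This space is the direct
sum of the cones over the~$\Gamma_i$.
\end{proof}

\subsection{Examples}
The first example shows the size of the range gained. The second shows why
small formats need a separate treatment.

\begin{example}
For the format $3\times 100\times 150$, Kruskal's criterion gives
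identifiability for $r\le 101$, and the trisecant lemma gives it for $r\le 150$.
The main theorem gives it for $r\le 179$. This is optimal, since
$180\cdot 251>45000$.
\qede\end{example}

\begin{example}
For $(m,n,r)=(4,4,5)$, the conic through five points, counted twice, is a
quartic for which the conclusion of Lemma~\ref{lem:fat} fails. For
$(m,n,r)=(6,6,8)$, the values $e=0$, $q=4$, $d=d'=2$ give equality
in~\eqref{eq:rho}, so the count does not exclude them. Thus the argument breaks
down for both sporadic exceptions, as it must.
\qede\end{example}

\subsection{Questions}
We close with two problems suggested by the proof.
\smallskip

{\em (1) Remove the dependence on the computation in~\cite{COV}.}

The size of the format enters only through~\eqref{eq:size}, in
Lemma~\ref{lem:fat} and in the estimates for Lemma~\ref{lem:vertical}. A closer
study of small $q$ and of double curves of low degree might suffice.
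\smallskip

{\em (2) Allow more than three slices.}

We have used that a curve in $\Pbb(A)$ along which the rank of $M$ drops is a
divisor, and hence gives a factor of a determinant. We do not know what should
replace this when $\dim A\ge 4$.


\end{document}
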